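\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\conv}{\operatorname{conv}}

\title{Deterministic $\eps$-Quantizations for Convex Hulls\\ of Uncertain Points in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the points of a set are random, the volume of their convex hull has a distribution, and random sampling approximates this distribution easily. Can the same be done without randomness? The standard deterministic method enumerates the small subsets that determine a shape. It takes exponential time for the convex hull, which may be determined by all of the points.

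We answer this question for points in $\R^3$ that are present independently with arbitrary probabilities. We compute the distribution function of the hull volume, to additive error $\eps$ at every threshold, in deterministic time polynomial in the input length and $1/\eps$. The same holds for every sum of integer weights over the facets of the hull or over the triangles of a planar Delaunay triangulation, and for points drawn independently from a common finite distribution. When each point has its own distribution over arbitrarily many locations, we obtain quasi-polynomial time.

The main step is geometric. Three successive sweeps over the space of normal directions reduce an instance of any size to instances in which only logarithmically many points are expected to appear.
\end{abstract}

\section{Introduction}

Measured point sets often come with a model of their errors. A geometric statistic of such a set is a random variable, and we would like to know its whole distribution. L\"offler and Phillips~\cite{LP08} proposed to summarize it by an \emph{$\eps$-quantization}, a short list of values whose distribution function is everywhere within $\eps$ of the true one. They gave a randomized construction that works for any statistic. They also gave a deterministic construction, which runs in polynomial time when the summarizing shape is determined by a constant number of points. For the size of the convex hull, their deterministic bounds are exponential in the number of points.

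Later work clarified this gap. J{\o}rgensen, L\"offler and Phillips~\cite{JLP12} computed exact distributions for LP-type problems, and observed that a statistic of the hull may take exponentially many values. The expected volume of the hull~\cite{ST16} and the probability that it contains a given point~\cite{AHSYZ14} can be found exactly in fixed dimension. The distribution of the volume is harder. P\'erez-Lantero~\cite{PL14} showed that it is \#P-hard already in the plane, when each point is present with a given probability. He also gave a deterministic planar algorithm that allows a relative error in the threshold. The planar case is helped by the boundary being a cycle, which a dynamic program can follow. In $\R^3$ the boundary is a surface, and a curve across it may meet polynomially many facets.

General tools for derandomization do not close the gap. Comparing the volume with a threshold amounts to evaluating a weighted threshold of polynomially many conjunctions. The generators of Luby, Veli\v{c}kovi\'c and Wigderson~\cite{LVW93} and of Servedio and Tan~\cite{ST18} apply to such functions. They give time $\exp(2^{O(\sqrt{L})})$, where $L$ is the logarithm of the input length divided by $\eps$. This is not even quasi-polynomial, and we know of no better published bound for the hull in $\R^3$. Recently, Yin and Zhang~\cite{YZ26} derandomized counting for spin systems by greedily compressing sums of products, using inner products that can be computed directly. We use the same compression step. In our setting an inner product is itself an instance of the problem being solved, so we must show that these instances become simpler.

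This paper shows that they do so after a constant number of steps.

\subsection{Problem Statement}

\paragraph{Uncertain points.}
Let $S\subset\R^3$ be a set of $N$ \emph{locations}, each with a probability $p_s$, and write $p(A)=\sum_{s\in A}p_s$. For \emph{indecisive points}~\cite{JLP12}, $S$ is partitioned into sets $S_1,\dots,S_n$ with $p(S_i)\le1$. Independently for each $i$, the $i$th point appears at $s\in S_i$ with probability $p_s$, and it is absent with the remaining probability. \emph{Stochastic points}~\cite{KCS11} are the case in which every $S_i$ is a single location. We write $Q\subseteq S$ for the random set of occupied locations. We assume that no four locations are coplanar. Appendix~\ref{app:degenerate} removes this assumption for volume and surface area.

\paragraph{Cap sums.}
A \emph{cap} is an open halfspace $H$, with boundary $\partial H$ and closure $\bar H$. A \emph{cap term} consists of a cap $H$ and an integer function $\theta$ on the subsets of $S\cap\partial H$. Its value is $\theta(Q\cap\partial H)$ if $Q\cap H=\emptyset$, and $0$ otherwise. A \emph{cap sum} $f$ is a sum of $m$ cap terms.

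A triple of locations, with a choice of side, is a facet of $\conv(Q)$ when the triple is present and the cap on that side is empty. Hence every sum of integer facet weights is a cap sum with $m=O(N^3)$. After scaling the coordinates to integers, the weight $\det(s_1,s_2,s_3)$ on each outwardly oriented facet $s_1s_2s_3$ gives six times the volume. Rounding the areas of the facets gives the surface area to any additive error $\alpha$, using $O(\log(N/\alpha))$ further bits per weight. Lifting to the paraboloid gives every sum of weights over the Delaunay triangles of a planar set. It also gives the number of empty disks in a given list.

\paragraph{$\eps$-Quantizations.}
An $\eps$-quantization of $f$ is a multiset of reals such that, for every $v$, the fraction of its members that are at most $v$ is within $\eps$ of $\Pr[f(Q)\le v]$. All input numbers are rational, with at most $b$ bits each. We set
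\[
\Lambda=(N+m+b)/\eps,\qquad L=\log_2\Lambda .
\]
By increasing $\Lambda$ we may assume that $L$ exceeds any given constant. Running times count bit operations.

\subsection{Our Results}

For stochastic points in $\R^3$, we construct an $\eps$-quantization of any cap sum deterministically in time $\Lambda^{O(1)}$ (Theorem~\ref{thm:stochastic}). For the volume there is no error in the threshold, and there is no assumption on the probabilities or on the spread of the locations. The same bound holds for identically distributed points (Corollary~\ref{cor:iid}). For arbitrary indecisive points we obtain time $2^{L^{O(1)}}$ (Theorem~\ref{thm:indecisive}). Table~\ref{tbl:results} compares these bounds with earlier ones.

\begin{table}[ht]
\centering
\caption{Deterministic Runtimes for the Volume of the Convex Hull in $\R^3$.}
\label{tbl:results}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
points & enumeration \cite{LP08} & generators \cite{ST18} & this paper\\ \hline\hline
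stochastic & exponential & $\exp(2^{O(\sqrt L)})$ & polynomial\\ \hline
identically distributed & exponential & $\exp(2^{O(\sqrt L)})$ & polynomial\\ \hline
indecisive & exponential & $\exp(2^{O(\sqrt L)})$ & quasi-polynomial\\ \hline
\end{tabular}
\end{table}

Continuous distributions can be brought into this setting as in~\cite{LP08}. It is shown there that the distribution function changes by at most $\eps$ if each point is drawn instead from an $(\eps/n)$-sample for the ranges $\{x: f(T\cup\{x\})\le v\}$. For the volume these ranges are convex. So for $n$ uniform points in a cube, for example, a grid of $O((n/\eps)^3)$ locations suffices, and Corollary~\ref{cor:iid} applies.

These results do not settle the whole problem. We do not obtain polynomial time for arbitrary indecisive points, and we prove nothing about hulls in dimensions above three. The exponent of our polynomial is also far too large for practical use.

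\section{Preliminaries: Cap Products and Compression}
\label{sec:prelim}

\paragraph{Cap products.}
A \emph{cap factor} consists of a cap $H$ and a complex function $\varphi$ on the subsets of $S\cap\partial H$, with $|\varphi|\le1$. Its value is $\varphi(Q\cap\partial H)$ if $Q\cap H=\emptyset$, and $1$ otherwise. A \emph{cap product} is a product of $m$ such factors. If we fix the presence or absence of some locations, we are left with a cap product on the others, with the same caps.

For a cap sum $f$, the function $e^{2\pi i\xi f}$ is a cap product. This gives the following reduction, proved in Appendix~\ref{app:fourier}.

\begin{lemma}\label{lem:fourier}
An $\eps$-quantization of size $\lceil1/\eps\rceil$ for a cap sum can be computed in time $\Lambda^{O(1)}$ from the expectations of $\Lambda^{O(1)}$ cap products with the same caps, each known to within $\Lambda^{-O(1)}$.
\end{lemma}

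The \emph{load} of a cap $H$ is $p(S\cap\bar H)$. In both models, $\Pr[Q\cap H=\emptyset]\le e^{-p(S\cap H)}$. So deleting all factors with $p(S\cap H)>\ln(2m/\delta)$ changes the expectation by at most $\delta$. We call this \emph{truncation}. For $\delta=\Lambda^{-O(1)}$, it leaves only caps of load $O(L)$.

We say that an expectation \emph{reduces} to others if, for any $\delta=\Lambda^{-O(1)}$, it can be estimated to within $\delta$ in time $\Lambda^{O(1)}$ from estimates of $\Lambda^{O(1)}$ of the others, each of size $\Lambda^{O(1)}$ and each known to within $\Lambda^{-O(1)}$. A constant number of reductions may be composed.

\paragraph{Compression.}
Let $X_1,\dots,X_n$ be independent variables, each with at most $q$ values. Let $G$ be a product of complex factors of modulus at most $1$. Each factor has a declared \emph{scope}, which contains all variables on which it depends. Let $G_j$ be the product of the factors whose scopes meet the prefix $X_1,\dots,X_j$. An assignment $a$ to this prefix gives a function $v_a=G_j(a,\cdot)$ of the remaining variables. For two such assignments, we call $v_a\overline{v_{a'}}$ a \emph{residual} of $G$. Its expectation is the inner product $\langle v_a,v_{a'}\rangle$ in $L^2$.

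Algorithm~\ref{alg:compress} keeps a short list of partial assignments. Its selection rule is the greedy form of Maurey's approximation lemma~\cite{Bar93}, which was used for counting in~\cite{YZ26}. Discarding the factors that miss the prefix is the Cauchy--Schwarz step familiar from~\cite{BNS92}.

\begin{algorithm}[ht]
\caption{Estimate $\E[G]$ to within $\delta$}
\label{alg:compress}
\begin{algorithmic}[1]
\STATE Set $R=\lceil 8n^2/\delta^2\rceil$ and $\eta=\delta^2/(16n^2)$. Let $A$ consist of $R$ empty assignments.
\FOR{$j=1$ \textbf{to} $n$}
\STATE Let $\nu$ be the distribution of a uniform member of $A$, extended by an independent $X_j$.
\STATE Estimate $\langle v_a,v_{a'}\rangle$ to within $\eta$ for all $a,a'$ in the support of $\nu$. Write $\bar v=\E_{a\sim\nu}[v_a]$.
\FOR{$k=1$ \textbf{to} $R$}
\STATE Choose $a_k$ in the support of $\nu$ to minimize the estimate of $\operatorname{Re}\sum_{i<k}\langle v_{a_i}-\bar v,\,v_{a_k}-\bar v\rangle$.
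\ENDFOR
\STATE Replace $A$ by $(a_1,\dots,a_R)$.
\ENDFOR
\STATE Return the average of $G$ over $A$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:compress}
Algorithm~\ref{alg:compress} estimates $\E[G]$ to within $\delta$. It takes polynomial time, apart from estimating the expectations of $\mathrm{poly}(n,q,1/\delta)$ residuals to within $\delta^2/(16n^2)$.
\end{lemma}
\begin{proof}
Fix $j$, and let $e_k=\sum_{i\le k}(v_{a_i}-\bar v)$. The quantity $\operatorname{Re}\langle e_{k-1},v_a-\bar v\rangle$ has mean zero under $\nu$, and it is estimated to within $4(k-1)\eta$. So it is at most $8(k-1)\eta$ for the chosen $a_k$. Since $\|v_a\|\le1$,
\[
\|e_k\|^2\le\|e_{k-1}\|^2+16(k-1)\eta+4 .
\]
Summing gives $\|e_R/R\|^2\le8\eta+4/R\le(\delta/n)^2$.

Define the value of a distribution on prefix assignments $a$ as the mean of $\E[G(a,\cdot)]$. The initial value is $\E[G]$, and extending by $X_j$ preserves the value. We have $G(a,\cdot)=v_aU$, where $U$ is the product of the factors that miss the prefix. The function $U$ does not depend on $a$, and $|U|\le1$. So replacing $\nu$ by the new list changes the value by $|\E[Ue_R/R]|\le\delta/n$.
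\end{proof}

\begin{corollary}\label{cor:arity}
If all scopes have size at most a constant $k$, then $\E[G]$ can be estimated to within $\delta$ in time polynomial in the input length and $1/\delta$.
\end{corollary}
\begin{proof}
Every factor of a residual has lost at least one variable. Use induction on $k$.
\end{proof}

Corollary~\ref{cor:arity} does not apply to cap products, since a factor depends on every location in its cap.

\paragraph{Cuttings and separators.}
We use three published results. First, given weighted planes in $\R^3$ and $r\ge1$, we can cover $\R^3$ by $O(r^3)$ possibly unbounded simplices, in deterministic polynomial time, so that the planes meeting the interior of any one simplex have at most a $1/r$ fraction of the weight~\cite{Cha93,Mat92}. This is a \emph{$(1/r)$-cutting}. Second, an intersection graph of arcwise connected sets in the plane with $e\ge2$ edges has a balanced separator of $O(\sqrt e\log e)$ vertices~\cite{Mat14}. Third, the pathwidth of a graph on $v$ vertices can be approximated within a factor $O(\log^2v)$, together with a path decomposition, in deterministic polynomial time~\cite{BGHK95}. The last two are needed only in Section~\ref{sec:indecisive}.

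\section{Three Sweeps}
\label{sec:sweeps}

A \emph{cap system} is a set of locations together with a family of caps. A location is \emph{live} if it lies in the closure of one of the caps. Given an order of the locations and a nonempty prefix, the \emph{residual system} keeps the locations after the prefix, and the caps whose closures contain a location of the prefix. This is the effect of passing to a residual in Lemma~\ref{lem:compress}. We now choose three orders after which little probability remains live, whichever prefixes are taken.

After a linear change of coordinates, no cap has a vertical boundary. Each cap is then an \emph{upper} or a \emph{lower} halfspace. In this section all caps are upper caps of load at most $M$, where $M\ge1$. Lower caps are treated in the same way after a reflection.

\subsection{Regions}

For a location $s=(s_1,s_2,s_3)$ and $u\in\R^2$, let $h_s(u)=s_3+u_1s_1+u_2s_2$. An upper cap has the form $H=\{s:h_s(u_H)>z_H\}$. Let $h$ be the lower convex envelope of the points $(u_H,z_H)$, defined on the convex hull of the points $u_H$. The \emph{region} of $s$ is
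\[
R_s=\{u: h_s(u)\ge h(u)\}.
\]
It is a convex polygon, possibly degenerate or empty, and it can be computed in polynomial time.

\begin{lemma}\label{lem:regions}
If $s\in\bar H$, then $u_H\in R_s$. For every $u$, we have $p(\{s:u\in R_s\})\le3M$.
\end{lemma}
\begin{proof}
If $s\in\bar H$, then $h_s(u_H)\ge z_H\ge h(u_H)$. For the second claim, write $(u,h(u))$ as a convex combination of at most three points $(u_H,z_H)$. Since $h_s$ is affine, $h_s(u)\ge h(u)$ implies $h_s(u_H)\ge z_H$ for one of these three caps.
\end{proof}

Few pairs of regions intersect. The proof is the sampling argument of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:density}
Give the locations with nonempty regions weights $w_s\ge0$, of total $W$, so that the regions containing any one point have weight at most $M'$. Then
\[
\sum_{(s,r):\,R_s\cap R_r\ne\emptyset}w_sw_r\le26M'W,
\]
where the sum is over ordered pairs and includes $s=r$.
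\end{lemma}
\begin{proof}
The regions that contain a given region have weight at most $M'$. So pairs in which one region contains the other contribute at most $2M'W$.

Consider any other intersecting pair, and a point $u_0\in R_s\cap R_r$, say with $h_s(u_0)\ge h_r(u_0)$. At a point of $R_r\setminus R_s$ we have $h_r>h_s$. Between it and $u_0$ there is thus a point $u\in R_r$ with $h_s(u)=h_r(u)\ge h(u)$.

Sample each location $x$ independently with probability $w_x/(2M')$. With probability at least $w_sw_r/(8M'^2)$, the sample contains $s$ and $r$ but no other location whose region contains $u$. Then $s$ and $r$ are the only maximizers of $x\mapsto h_x(u)$ in the sample, so $sr$ is an edge of its convex hull. The expected number of hull edges is at most $3W/(2M')$. Hence these pairs contribute at most $12M'W$ when unordered, and $24M'W$ when ordered.
\end{proof}

\subsection{Regions That Cross a Strip}

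Write $x(u)$ for the first coordinate of $u$. Sets that cross a strip carry a natural partial order~\cite{GRU83}. Together with Lemma~\ref{lem:density}, it lets us sweep along the strip.

\begin{lemma}\label{lem:strip}
Let $\alpha\le\beta$, and let $Z$ be a set of locations whose regions all meet both lines $x=\alpha$ and $x=\beta$. Let $R'_s$ be the part of $R_s$ in the strip $\alpha\le x\le\beta$. In polynomial time we can order $Z$ so that the following holds for every prefix. The later locations $r$ for which $R'_r$ meets $R'_s$ for some $s$ in the prefix have total probability $O(M)$.
\end{lemma}
\begin{proof}
Two disjoint sets $R'_s$ and $R'_r$ are separated by a line, which is not vertical. So one lies below the other on every vertical line of the strip. Write $s\prec r$ if $R'_s$ is the lower one. This is a strict partial order, and incomparable locations have intersecting regions. Let
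\[
\mathrm{Up}(s)=\{r\in Z:r\succ s\},\qquad \mathrm{Down}(s)=\{r\in Z:r\prec s\}.
\]
Order $Z$ by decreasing $p(\mathrm{Up}(s))$. Put $W=p(Z)$ and $M'=3M$.

Fix a prefix, and let $\rho$ be the value of $p(\mathrm{Up}(\cdot))$ at its last member. Suppose that $s$ is in the prefix, $r$ is later, and $R'_s$ meets $R'_r$. Then $\mathrm{Up}(s)$ and $\mathrm{Down}(r)$ are disjoint, and $p(\mathrm{Up}(s))\ge\rho$. Hence $r$ belongs to
\[
B=\{r\in Z:\ p(\mathrm{Up}(r))\le\rho,\quad p(\mathrm{Down}(r))\le W-\rho\}.
\]
It remains to bound $p(B)$.

First take $r_1\prec r_2$ in $B$, and let
\[
I=\mathrm{Up}(r_1)\cap\mathrm{Down}(r_2),\qquad Y=Z\setminus\bigl(\mathrm{Up}(r_1)\cup\mathrm{Down}(r_2)\bigr).
\]
Then $p(Y)\ge W-\rho-(W-\rho)+p(I)=p(I)$. By transitivity, every member of $Y$ is incomparable with every member of $I$. Apply Lemma~\ref{lem:density} to $I\cup Y$, with the probabilities on $Y$ scaled down to total $p(I)$. This gives $2p(I)^2\le52M'p(I)$, so $p(I)\le26M'$.

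Now weight each ordered triple from $B$ by the product of its probabilities. The total weight is $p(B)^3$. By Lemma~\ref{lem:density}, the triples in which some two entries have intersecting regions weigh at most $3\cdot26M'p(B)^2$. Every other triple is one of the six orderings of a chain $r_1\prec s\prec r_2$. By the previous paragraph, these weigh at most $6\cdot26M'\cdot p(B)^2/2$. Thus $p(B)\le156M'$.
\end{proof}

\subsection{Combining the Sweeps}

One sweep from left to right leaves only regions that reach the sweep line. These regions can still form a complicated arrangement behind the line. We therefore sweep back from right to left. The surviving regions then cross a strip that contains all the surviving points $u_H$, and we sweep along this strip.

\begin{lemma}\label{lem:three}
Consider a system of upper caps of load at most $M$. We can choose, in polynomial time, an order for it, an order for each of its residual systems, and an order for each of theirs, so that every third residual system has live locations of total probability $O(M)$. Each order lists the live locations first.
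\end{lemma}
\begin{proof}
We use the regions of the initial system throughout. If a prefix contains all live locations, then none remains. So we may assume that every prefix consists of live locations. Let $[x^-_s,x^+_s]$ be the projection of $R_s$ on the $x$-axis.

First order the live locations by increasing $x^+_s$, and let $\beta$ be its value at the end of the prefix. Every remaining live location has $x^+_s\ge\beta$. By Lemma~\ref{lem:regions}, every remaining cap has $x(u_H)\le\beta$.

Next order the live locations by decreasing $x^-_s$, and let $\alpha$ be its value at the end of the prefix. Now every live location has $x^-_s\le\alpha$ and $x^+_s\ge\beta$, and every cap has $\alpha\le x(u_H)\le\beta$. If no cap remains we are done, so assume $\alpha\le\beta$.

Finally use the order of Lemma~\ref{lem:strip}. A location $r$ that stays live lies in some $\bar H$ together with a location $s$ of the prefix. Then $u_H\in R'_s\cap R'_r$, and Lemma~\ref{lem:strip} gives the bound.
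\end{proof}

\section{Deterministic Algorithm for Stochastic Points}
\label{sec:stochastic}

The sweeps bring the expected number of points down to $O(L)$. This is not quite enough, because that many labeled points can have $2^{\Theta(L\log L)}$ different hulls. So we lower the loads and sweep again. Algorithm~\ref{alg:main} lists the steps.

\begin{algorithm}[ht]
\caption{Estimate the expectation of a cap product on stochastic points}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Truncate, so that all loads are $O(L)$.
\STATE Sweep, so that $p(S)=O(L)$ (Lemma~\ref{lem:local}).
\STATE Branch on the cells of a cutting, so that all loads are $O(L^{2/3})$ (Lemma~\ref{lem:shrink}).
\STATE Sweep again, so that $p(S)=O(L^{2/3})$.
\STATE Sum over the combinatorial types of the hull (Lemma~\ref{lem:few}).
\end{algorithmic}
\end{algorithm}

\subsection{Reducing the Expected Number of Points}

\begin{lemma}\label{lem:local}
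For stochastic points, the expectation of a cap product with loads at most $M\ge1$ reduces to expectations of cap products with $p(S)=O(M)$. This remains true if the product also has factors of modulus at most $1$ that each depend on a single location.
\end{lemma}
\begin{proof}
Use one variable for the presence of each location, and let a cap factor have scope $S\cap\bar H$. A factor that depends on a single location either becomes constant or is discarded in a residual. So, up to a constant of modulus at most $1$, a residual is a cap product on the residual system, with two factors for each factor that is kept.

Apply Lemma~\ref{lem:compress} three times with the orders that Lemma~\ref{lem:three} gives for the upper caps, and then three times with the orders for the lower caps. A location that is not live for one family never becomes live for it again. So the live locations end with total probability $O(M)$. The others can be deleted.
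\end{proof}

\begin{lemma}\label{lem:shrink}
For stochastic points, the expectation of a cap product $G$ with $p(S)=O(L)$ reduces to expectations of cap products with loads $O(L^{2/3})$.
\end{lemma}
\begin{proof}
Regard the graph of $h_s$ as a plane of weight $p_s$, and compute a $(1/r)$-cutting with $r=\lceil L^{1/3}\rceil$. Each simplex defines two \emph{cores}: the locations whose planes pass above its interior, and those whose planes pass below it. Let $C_1,\dots,C_\ell$ be all the cores, so that $\ell=O(L)$.

Let $H$ be an upper cap. The points that lie on no plane, and lie below exactly the planes of $S\cap H$, form a nonempty open set. This set meets the interior of some simplex. The upper core $C$ of that simplex satisfies
\[
C\subseteq S\cap H,\qquad p((S\cap H)\setminus C)\le p(S)/r .
\]
Assign such a core to each cap, treating lower caps symmetrically.

For $A\subseteq\{1,\dots,\ell\}$, let $G_A$ be the product of the factors whose cores have index in $A$, and let $U_A=\bigcup_{j\in A}C_j$. If $A$ indexes exactly the cores that miss $Q$, then $G(Q)=G_A(Q)$, because every other cap contains a point of $Q$. Inclusion--exclusion for this event gives
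\[
\E[G]=\sum_{A\subseteq B\subseteq\{1,\dots,\ell\}}(-1)^{|B\setminus A|}\;\Pr[Q\cap U_B=\emptyset]\;\E[G_A\mid Q\cap U_B=\emptyset],
\]
where terms of probability zero are omitted. There are $3^\ell=\Lambda^{O(1)}$ terms. The conditioning simply deletes the locations of $U_B$. After this deletion, every cap of $G_A$ has load at most $p(S)/r+3=O(L^{2/3})$.
\end{proof}

\subsection{Evaluating a Product on Few Points}

Once the combinatorial type of the hull is fixed, each cap is decided by a constant number of the points. This allows us to use Corollary~\ref{cor:arity}.

\begin{lemma}\label{lem:few}
For stochastic points with $p(S)=O(L^{2/3})$, the expectation of a cap product $G$ can be estimated to within any $\delta=\Lambda^{-O(1)}$ in time $\Lambda^{O(1)}$.
\end{lemma}
\begin{proof}
Only $O(L^{2/3})$ locations have $p_s>1/2$. By enumerating which of them are present, we may assume that there are none. Let $T=\lceil cL/\log_2L\rceil$. Then
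\[
\Pr[|Q|\ge T]\le(e\,p(S)/T)^T\le L^{-T/4}\le\Lambda^{-c/4},
\]
which is at most $\delta/2$ for a large constant $c$. So it suffices to estimate $\E[G(Q)\,1(|Q|=t)]$ for each $t<T$. For $t\le3$ we enumerate $Q$.

Let $t\ge4$. Put $o_s=p_s/(1-p_s)$ and $\Omega=\sum_so_s\le2p(S)$. Let $Y_1,\dots,Y_t$ be independent locations with $\Pr[Y_i=s]=o_s/\Omega$, and let $Y$ be the set they form. Then
\[
\E[G(Q)\,1(|Q|=t)]=\Bigl(\prod_s(1-p_s)\Bigr)\frac{\Omega^t}{t!}\;\E[G(Y)\,1(|Y|=t)].
\]
The coefficient is at most $e^{\Omega}\le\Lambda^{O(1)}$.

When $|Y|=t$, the hull of $Y$ is a simplicial polytope. Its \emph{type} is the set of oriented index triples that form its facets. This is an oriented triangulated sphere with at most $2t$ triangles. There are at most $(t^3+1)^{2t}=\Lambda^{O(1)}$ candidates, and we enumerate them.

Fix a candidate $\Delta$. The hull has type $\Delta$ exactly when the $Y_i$ are distinct and, for each triangle of $\Delta$, every other $Y_i$ lies strictly on its inner side. Indeed, these conditions make every triangle of $\Delta$ a facet. The three neighbors of such a facet are again in $\Delta$, and the facets of a polytope are connected by adjacency. So the indicator of type $\Delta$ is a product of factors with scopes of size at most $4$.

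At each vertex of $\Delta$, list the incident triangles cyclically as $F_1,\dots,F_k$. Let $\mathcal T$ consist of all nonempty subsets of the triples $\{F_1,F_j,F_{j+1}\}$ with $2\le j<k$, over all vertices. For $\tau\in\mathcal T$, let $K_\tau$ be the set of strictly positive combinations of the outer normals of the triangles in $\tau$, and let $Y_\tau$ be the set of their vertices. If the hull has type $\Delta$, then the cones $K_\tau$ triangulate its normal fan, so they partition $\R^3\setminus\{0\}$.

Let $g$ be a cap factor, and let $n_g$ be the normal of $\partial H$ that points into its cap $H$. The value $g(Y)$ is determined by the points of $Y$ that are extreme in direction $n_g$. If $n_g\in K_\tau$, then all such points lie on the facets in $\tau$, so $g(Y)=g(Y_\tau)$. Hence, when the hull has type $\Delta$,
\[
G(Y)=\prod_{\tau\in\mathcal T}\ \prod_{g:\,n_g\in K_\tau}g(Y_\tau).
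\]
For each $\tau$, the inner product has modulus at most $1$ and depends on at most $9$ of the $Y_i$. So Corollary~\ref{cor:arity} estimates the contribution of each type to within $\Lambda^{-O(1)}$.
\end{proof}

\begin{theorem}\label{thm:stochastic}
For stochastic points in $\R^3$ and any cap sum, an $\eps$-quantization of size $\lceil1/\eps\rceil$ can be constructed deterministically in time polynomial in the input length and $1/\eps$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fourier}, it suffices to estimate expectations of cap products. Algorithm~\ref{alg:main} does this by a constant number of reductions followed by Lemma~\ref{lem:few}.
\end{proof}

\begin{corollary}\label{cor:iid}
The same holds for $n$ independent points with a common distribution $\mu$ on $S$, in time polynomial in $n$, the input length and $1/\eps$.
\end{corollary}
\begin{proof}
Put an independent Poisson number $N_s$ of points at each location $s$, with mean $n\mu_s$, and let $N_*=\sum_sN_s$. The occupied locations are stochastic points. Conditioned on $N_*=n$, they have the required distribution, and this event has probability at least $1/(e\sqrt n)$. So it suffices to estimate $\E[G\cdot1(N_*=n)]$ for a cap product $G$.

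For $K>n$, the average of $\omega^{N_*-n}$ over the $K$th roots of unity $\omega$ equals $1(N_*=n)$ unless $N_*\ge K$. The exception has probability at most $n/K$, so a polynomially large $K$ suffices. Given the occupied locations, the expectation of $\omega^{N_*}$ is a product of factors of modulus at most $1$, each depending on one location. Lemma~\ref{lem:local} allows such factors. Rounding these factors and the probabilities to within $\gamma$ changes the expectation by $O(N\gamma)$.
\end{proof}

\section{Deterministic Algorithm for Indecisive Points}
\label{sec:indecisive}

An indecisive point links locations that may be far apart. We first use the three sweeps to leave each point with a constant number of choices. We then remove these choices with $O(\log L)$ further sweeps.

\subsection{Merging Locations}

A \emph{mixed instance} has independent variables $X_1,\dots,X_n$ and several \emph{copies}. Each value of $X_i$ is either \emph{plain}, meaning that it is a location in $S_i$, or \emph{merged}. A copy places each plain value at itself, and places each merged value of $X_i$ at a location in $S_i$ or nowhere. Each copy has its own cap product, evaluated on the points it places. We want the expectation of the product over all copies. The input is a mixed instance with one copy, where absence is a merged value placed nowhere.

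\begin{lemma}\label{lem:merge}
The expectation of a cap product on indecisive points can be estimated to within $\Lambda^{-O(1)}$, in time $\Lambda^{O(L)}$, from the expectations of $\Lambda^{O(L)}$ mixed instances, each known to within $\Lambda^{-O(1)}$. Each of them has at most $64$ copies and at most $8$ values per variable.
\end{lemma}
\begin{proof}
Truncate, so that all loads are $O(L)$. Consider the cap system formed by the plain values and the upper caps. Order all values of all variables, starting with the live plain values in the order of Lemma~\ref{lem:three}.

Let the values of $X_i$ in this order have positive probabilities $\pi_1,\pi_2,\dots$. Give the $k$th value an independent bit that is $1$ with probability $\pi_k/(\pi_1+\dots+\pi_k)$. Let $X_i$ be the last value whose bit is $1$. This gives the correct distribution. Whether $X_i=v$ depends only on the bit of $v$ and on the later bits of $X_i$.

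A factor depends only on the events $X_i=v$ for those values $v$ that its copy places in the closure of its cap. Let its scope consist of the bits of these values and all later bits of the same variables. This scope meets a prefix exactly when one of these values is in the prefix.

Apply Lemma~\ref{lem:compress} to the bits. Once the bits of a prefix are fixed, $X_i$ takes each later value with its original probability. Otherwise it takes a single value, determined by the fixed bits. So a residual is again a mixed instance. The values of $X_i$ in the prefix become one merged value, and each copy is doubled, once for each of the two assignments. If the prefix consists of live plain values, then the plain values and upper caps pass to the residual system. If it is longer, no live plain value remains.

Do this three times for the upper caps and three times for the lower caps. There are now $64$ copies, and each variable has at most $7$ merged values. By Lemma~\ref{lem:three}, the plain values in the closures of the caps have total probability $O(L)$. Combine the other plain values of each variable into an eighth merged value, placed nowhere.

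Except with probability $\Lambda^{-O(1)}$, only $O(L)$ variables take plain values. Enumerate these variables and their values, in $\Lambda^{O(L)}$ ways, and condition all other variables to take merged values. The variables stay independent.
\end{proof}

\subsection{Removing the Remaining Choices}

\begin{lemma}\label{lem:bits}
The expectation of a mixed instance as in Lemma~\ref{lem:merge} can be estimated to within $\Lambda^{-O(1)}$ in time $2^{L^{O(1)}}$.
\end{lemma}
\begin{proof}
In each copy, let $q_s$ be the probability that the copy places a point at $s$. Truncate each copy with respect to these probabilities, so that its loads are $O(L)$. Split its factors into an upper and a lower \emph{family}. Compute the regions of each family once, and keep them for the rest of the proof. When a residual contains two versions of a factor, both stay in the family of that factor. So there are always at most $128$ families.

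\emph{Encoding.} Sort the values of a variable by increasing probability, $\pi_1\le\dots\le\pi_k$. Give the $j$th value a bit that is $1$ with probability $\pi_j/(\pi_j+\dots+\pi_k)\le8\pi_j$. Let the variable take the first value whose bit is $1$. If a copy places the $j$th value at $s$, we \emph{attach} bits $1,\dots,j$ to $s$ in both families of that copy. In each family, a bit has at most $8$ attachments, and the bits attached to $s$ have total probability at most $64q_s$.

The scope of a factor consists of the unfixed bits attached to locations in the closure of its cap. An attachment of an unfixed bit is \emph{live} if its location lies in the closure of a remaining cap of the family. The number of live attachments of a bit never increases.

Fix a family. Let $c\ge1$ be the largest number of live attachments of a bit in this family. Let $T$ be the set of bits that have $c$ of them, and let $\tau$ be the sum of their probabilities. We show how to make $T$ empty.

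\emph{One sweep.} Let $K$ be the number of attachments in the family. For each live attachment of a bit in $T$, say of probability $\pi$ and at location $s$, take $\lceil K\pi\rceil$ duplicates of the region $R_s$. Give each duplicate weight $1/K$. The total weight is at most $8\tau+1$. By Lemma~\ref{lem:regions}, the duplicates containing any one point have weight $O(L)$. So by Lemma~\ref{lem:density}, their intersection graph has $O(K^2L(\tau+1))$ edges. It has $\Lambda^{O(1)}$ vertices.

Recursive use of the separator theorem shows that this graph has pathwidth at most $K\sqrt{\tau+1}\,L^{O(1)}$. We can therefore compute a path decomposition whose bags have at most $K\sqrt{\tau+1}\,L^{O(1)}$ vertices.

Consider a cap $H$ of the family whose scope meets $T$. The duplicates for its attachments all contain $u_H$, so they form a clique and lie in a common bag. Call the index of one such bag the \emph{time} of $H$. Order the bits of $T$ by the largest time of a cap in whose scope they lie. Put all other bits afterwards, and apply Lemma~\ref{lem:compress}.

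If the prefix contains $T$, we are done. Otherwise let $t$ be the largest time for the last bit of the prefix. Every remaining cap of the family has time at most $t$. Suppose that a later bit of $T$ still has $c$ live attachments. One of them belonged to a cap of time at least $t$, and it also belongs to a remaining cap. So all of its $\lceil K\pi\rceil$ duplicates are in bag $t$. Hence the new value of $\tau$ is at most $\sqrt{\tau+1}\,L^{O(1)}$.

\emph{Iteration.} Initially $\tau\le2^{O(L)}$, so after $O(\log L)$ sweeps we have $\tau\le L^{O(1)}$. Let $\delta$ be the accuracy required at that point. Except with probability $\delta/2$, only $O(\tau+\log(1/\delta))$ bits of $T$ are $1$. Enumerate all such settings of $T$, and estimate each conditional expectation to within $\delta/2$. Now $T$ is empty, so $c$ has decreased.

We do this at most $8$ times for each family, after which the product is constant. The recursion has depth $O(\log L)$. At each level, the number of factors at most doubles, and $\log(1/\delta)$ at most doubles and increases by $O(L)$. Thus $\log(1/\delta)\le L^{O(1)}$ throughout. Every call makes at most $2^{L^{O(1)}}$ further calls, and the time bound follows.
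\end{proof}

Lemmas~\ref{lem:fourier}, \ref{lem:merge} and~\ref{lem:bits} together give our second result.

\begin{theorem}\label{thm:indecisive}
For indecisive points in $\R^3$ with arbitrary probabilities and any cap sum, an $\eps$-quantization of size $\lceil1/\eps\rceil$ can be constructed deterministically in time $2^{(\log\Lambda)^{O(1)}}$.
\end{theorem}

\appendix

\section{From Cap Products to $\eps$-Quantizations}
\label{app:fourier}

Passing from thresholds to characteristic functions is standard; see for instance~\cite{GKM15}. Since a cap sum may take exponentially many values, we need a short list of frequencies.

\begin{lemma}\label{lem:trig}
Given an integer $B\ge2$ and $\eta>0$, we can compute in time $\mathrm{poly}(\log B,1/\eta)$ a sum $\sum_kc_ke^{2\pi i\xi_kz}$ that is within $\eta$ of $1(z\ge1)$ at every integer $|z|\le B$. The $\xi_k$ are rational, and $\sum_k|c_k|\le\mathrm{poly}(\log B,1/\eta)$.
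\end{lemma}
\begin{proof}
Let $\psi$ vanish outside $[1/2,2]$, equal $1$ at $1$, and be linear on $[1/2,1]$ and on $[1,2]$. With $J=\lceil\log_2B\rceil$, every integer $|z|\le B$ satisfies
\[
1(z\ge1)=\sum_{j=0}^J\psi(z/2^j).
\]
For an odd prime $P$, let $\psi_P(y)=\sum_{k\in\mathbb Z}\psi(y-kP)$, which takes values in $[0,1]$. If $\psi_P(y)\ne\psi(y)$, then $P$ divides a nonzero integer in the interval $(y-2,y-1/2)$. For a given $|y|\le B$, at most $2\log_2(B+2)$ primes do so. Hence the average of $\psi_P$ over the first $\ell$ odd primes is within $2\log_2(B+2)/\ell$ of $\psi$ on $[-B,B]$.

The derivative of $\psi_P$ has total variation $6$ over a period. So its $k$th Fourier coefficient has modulus at most $P/k^2$ for $k\ne0$, and truncating its series at $|k|\le K$ costs at most $2P/K$. Taking $\ell$ and then $K$ polynomially large gives error at most $\eta/(2J+2)$ for each $j$. Finally round the coefficients to rationals.
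\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $B_0\ge1$ be an integer bound on $|f|$, with $\log B_0=O(b+\log m)$, and let $F(v)=\Pr[f(Q)\le v]$. For an integer $|v|\le B_0$, apply Lemma~\ref{lem:trig} to $z=v+1-f(Q)$. This expresses $F(v)$, to within $\eps/4$, through the expectations of the cap products $e^{-2\pi i\xi_kf}$. Round their factors to complex rationals of modulus at most $1$, with error $\Lambda^{-O(1)}$. We obtain an estimate $\tilde F(v)$ within $\eps/2$ of $F(v)$.

Set $\tilde F(-B_0-1)=0$ and $\tilde F(B_0)=1$. Let $k=\lceil1/\eps\rceil$ and $\lambda_j=(j-1/2)/k$ for $1\le j\le k$. Binary search finds integers $r_j$ with $\tilde F(r_j-1)<\lambda_j\le\tilde F(r_j)$; this does not require $\tilde F$ to be monotone. For any real $v$, if $r_j\le v$ then $\lambda_j\le F(v)+\eps/2$, and if $r_j>v$ then $\lambda_j>F(v)-\eps/2$. So the fraction of the $r_j$ that are at most $v$ is within $\eps/2+1/(2k)\le\eps$ of $F(v)$.
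\end{proof}

\section{Degenerate Locations}
\label{app:degenerate}

For volume and surface area, the locations may be coplanar or even coincide. Following Emiris and Canny~\cite{EC95}, move the $j$th location by $\eta\,(j,j^2,j^3)$. The orientation determinant of any four locations becomes a cubic polynomial in $\eta$, whose leading coefficient is a nonzero Vandermonde determinant. So all orientations are nonzero and constant on an interval $(0,\eta_0]$, where $\eta_0$ has polynomially many bits.

Define the caps from the locations at $\eta=\eta_0$, and define the facet weights from the original coordinates. For each $Q$, the sum of the weights is the limit, as $\eta\to0$, of the volume or surface area of the perturbed hull. By continuity this is the volume or surface area of the original hull, where a flat hull has area on both of its sides.

\end{document}
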